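\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the Approximate Duality of\\ Semiantichains and Unichain Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Saks and West conjectured that in a product of two posets a largest semiantichain and a smallest unichain covering have the same size. Bosek, Felsner, Knauer and Matecki disproved this and showed that the difference is unbounded. We prove that the conjecture is true up to a constant factor. For two posets the ratio of the two numbers is less than $2$. For any number of posets it is at most $37$, however many factors there are. The same bounds hold for clique coverings of Cartesian products of perfect graphs and for partitions of products of arbitrary digraphs into paths along the axes. We also show that finding a largest semiantichain is APX-hard, even if one factor has three elements.

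\medskip\noindent
\textbf{Mathematics Subject Classifications (2020)} 06A07, 05C76, 05C17, 90C46.
\end{abstract}

\section{Introduction}

We ask how much of the duality between chains and antichains survives in a product of posets. All posets and graphs are finite and nonempty. A \emph{unichain} in $P_1\times\dots\times P_m$ is a chain on which all coordinates but one are constant. A \emph{semiantichain} is a set that meets every unichain at most once. We write $\alpha$ for the largest size of a semiantichain and $\theta$ for the least number of unichains that cover the product. Clearly $\alpha\le\theta$.

For $m=1$ equality is Dilworth's theorem~\cite{Dil}. For the product of a poset and a chain, equality is the theorem of Greene and Kleitman~\cite{GK} in the form given by Saks~\cite{Saks}. Saks and West~\cite{WS} conjectured that $\alpha(P\times Q)=\theta(P\times Q)$ for all posets $P$ and $Q$. The following is known.

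\begin{itemize}
\item Tovey and West~\cite{TW} placed the problem in the setting of products of perfect graphs. They proved equality for factors with special chain and antichain partitions, such as symmetric chain orders.
\item West~\cite{West} and Liu and West~\cite{LW} added further classes, among them pairs of posets of width at most $2$ and pairs of posets of height at most $2$.
\item Bosek, Felsner, Knauer and Matecki~\cite{BFKM} refuted the conjecture. Their example has $\alpha=12$ and $\theta\ge13$, and one of its factors is a three-element poset $V$. They also showed that $\theta-\alpha$ is unbounded, and they asked how hard it is to compute $\alpha$, in particular for products with $V$.
\item Linial~\cite{Lin} conjectured that one inequality of the Greene--Kleitman theorem holds for paths in every digraph. In our terms this concerns the product of a digraph and a chain. It was recently proved by Lei, Shi and Yang~\cite{LSY}.
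\end{itemize}

The counterexample leaves open whether the two parameters are tied to each other in general. We know of no earlier bound on $\theta/\alpha$ that is independent of the posets. We prove two such bounds.

\begin{theorem}\label{thm:two}
For all posets $P$ and $Q$,
\[
\alpha(P\times Q)\le\theta(P\times Q)<2\,\alpha(P\times Q).
\]
A semiantichain and a unichain covering whose sizes differ by a factor less than $2$ can be found in polynomial time.
\end{theorem}

Our main result is that the loss does not accumulate when more factors are added.

\begin{theorem}\label{thm:many}
For every $m$ and all posets $P_1,\dots,P_m$,
\[
\alpha(P_1\times\dots\times P_m)\le\theta(P_1\times\dots\times P_m)\le37\,\alpha(P_1\times\dots\times P_m).
\]
\end{theorem}

The third theorem answers the complexity question for $\alpha$. It also shows that the conjecture cannot be repaired by replacing unichain coverings with another kind of efficiently checkable certificate, unless $\mathrm{NP}=\mathrm{coNP}$.

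\begin{theorem}\label{thm:hard}
Finding a largest semiantichain in $P\times V$ is APX-hard, even for posets $P$ of height $3$.
\end{theorem}

We do not determine the best constants in Theorems~\ref{thm:two} and~\ref{thm:many}. By~\cite{BFKM} both are at least $13/12$.

The rest of this introduction restates the two upper bounds for graphs. Section~\ref{sec:const} proves them. Section~\ref{sec:bad} gives the construction for Theorem~\ref{thm:hard}. Section~\ref{sec:comm} has consequences for a question of Trotter and West and for $k$-families, followed by open problems.

\subsection{Products of graphs with lines}

The vertices of the Cartesian product $G_1\Box\dots\Box G_m$ are the tuples $(x_1,\dots,x_m)$ with $x_i$ a vertex of $G_i$. We call them \emph{points}. Two points are adjacent if they differ in exactly one coordinate and are adjacent in that factor. As observed in~\cite{TW,BFKM}, the semiantichains in a product of posets are the independent sets in the Cartesian product of the comparability graphs.

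Our proofs use only two properties of chains. For a set $X$ of vertices let $\alpha(X)$ be the largest size of an independent subset of $X$. A \emph{graph with lines} is a graph together with a family of nonempty vertex sets, called \emph{lines}, such that every set $X$ of vertices satisfies the following.
\begin{itemize}
\item[(L1)] $X$ can be partitioned into at most $\alpha(X)$ lines.
\item[(L2)] For $k\ge1$, if $X$ contains no line with more than $k$ vertices, then $X$ is the union of $k$ independent sets.
\end{itemize}
There are three main examples.
\begin{itemize}
\item The comparability graph of a poset, with the chains as lines. Here (L1) and (L2) are the theorems of Dilworth~\cite{Dil} and Mirsky~\cite{Mir}.
\item A perfect graph, with the cliques as lines. Here (L2) holds by definition and (L1) is Lov\'asz's perfect graph theorem~\cite{Lov}.
\item The underlying graph of any digraph, with the vertex sets of directed paths as lines. Here (L1) is the Gallai--Milgram theorem~\cite{GM} and (L2) is the Gallai--Roy theorem~\cite{Gal,Roy}.
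\end{itemize}

Let $\theta(X)$ be the least number of lines that partition $X$, so $\theta(\emptyset)=0$. A \emph{uniline} in a product of graphs with lines is obtained by letting one coordinate range over a line and fixing all the others. For a product $G$, let $\theta(G)$ be the least number of unilines that partition its points. For posets this agrees with the earlier definition, because subsets of unichains are unichains.

The upper bounds in Theorems~\ref{thm:two} and~\ref{thm:many} are special cases of the next statement.

\begin{theorem}\label{thm:main}
Let $G=G_1\Box\dots\Box G_m$ be a product of graphs with lines. Then $\theta(G)\le37\,\alpha(G)$. If $m=2$, then $\theta(G)<2\,\alpha(G)$.
\end{theorem}

\section{Constructions}\label{sec:const}

A \emph{greedy sequence} of a vertex set $X$ is a sequence $A_1,A_2,\dots$ in which $A_k$ is a largest independent subset of $X\setminus(A_1\cup\dots\cup A_{k-1})$. The sizes $|A_k|$ are nonincreasing, and all but finitely many are $0$. By (L1),
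\begin{equation}\label{eq:tail}
\theta(A_k\cup A_{k+1}\cup\cdots)\le|A_k|\qquad\text{for all }k.
\end{equation}

\subsection{Two factors}

The independent set in the next proposition is a \emph{decomposable} semiantichain in the sense of~\cite{TW}. Diagonal constructions of this kind are a standard source of lower bounds for the independence number of a Cartesian product, see~\cite{Viz,Kla}. What we add is a covering of comparable size.

\begin{proposition}\label{prop:two}
Let $G$ and $H$ be graphs with lines, and let $A_1,A_2,\dots$ and $B_1,B_2,\dots$ be greedy sequences of their vertex sets. Put $g=\sum_k|A_k||B_k|$. Then
\[
\alpha(G\Box H)\ge g\qquad\text{and}\qquad\theta(G\Box H)<2g.
\]
\end{proposition}

\begin{proof}
Two points of $\bigcup_kA_k\times B_k$ that agree in one coordinate lie in the same set $A_k\times B_k$, so they are not adjacent. This gives the first inequality.

For the second we may assume, by symmetry, that $G$ has at least as many nonempty greedy sets as $H$. The points are partitioned by the sets
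\[
(A_k\cup A_{k+1}\cup\cdots)\times\{y\}\quad(y\in B_k),
\qquad
\{x\}\times(B_{k+1}\cup B_{k+2}\cup\cdots)\quad(x\in A_k),
\]
where $k\ge1$. Applying~\eqref{eq:tail} to each of them gives
\[
\theta(G\Box H)\le\sum_k|A_k||B_k|+\sum_k|A_k||B_{k+1}|.
\]
Each term of the second sum is at most the corresponding term of the first. The inequality is strict for the last $k$ with $B_k\ne\emptyset$.
\end{proof}

This proves the case $m=2$ of Theorem~\ref{thm:main}. Largest antichains and smallest chain partitions of a poset can be computed by bipartite matching, so Theorem~\ref{thm:two} follows.

Let $d_k(P)$ be the largest size of a union of $k$ antichains of $P$, with $d_0(P)=0$, and put $\mu_k^P=d_k(P)-d_{k-1}(P)$. This sequence is nonincreasing~\cite{GK}. Under decomposability assumptions on the factors, $\alpha$ and $\theta$ are both equal to $\sum_k\mu^P_k\mu^Q_k$, see~\cite{TW,BFKM}. Without any assumption the formula is still correct up to a constant.

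\begin{corollary}
For all posets $P$ and $Q$,
\[
(1-1/e)^2\sum_k\mu^P_k\mu^Q_k\le\alpha(P\times Q)\le\theta(P\times Q)<2\sum_k\mu^P_k\mu^Q_k.
\]
\end{corollary}

\begin{proof}
We use the usual analysis of greedy covering~\cite{NWF}, which is applied to antichains in~\cite{CGJT}. Put $S_i=|A_1|+\dots+|A_i|$. For every $k$ we have $|A_{i+1}|\ge(d_k(P)-S_i)/k$. Hence $d_k(P)-S_k\le(1-1/k)^kd_k(P)$, and so
\[
(1-1/e)\,d_k(P)\le S_k\le d_k(P).
\]
The same holds for $Q$. Summation by parts gives $g=\sum_kS_k(|B_k|-|B_{k+1}|)$, where the differences are nonnegative. So $g$ lies between $1-1/e$ times and $1$ times the sum $\sum_k\mu_k^P|B_k|$. Since $\mu^P$ is nonincreasing, the same argument compares this sum with $\sum_k\mu^P_k\mu^Q_k$. Now apply Proposition~\ref{prop:two}.
\end{proof}

\begin{remark}\rm
Covering the tails of greedy sequences cannot prove Theorem~\ref{thm:many}. Let $P$ be the weak order with $h$ levels of sizes $2^{h-1},\dots,2,1$. Every tail of its greedy sequence needs more than half as many chains as it has elements. So a covering of $P^m$ assembled from tails has more than $|P|^m/2$ unichains.

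On the other hand, fix a chain $C$ of size $h$. The points with some coordinate in $C$ can be partitioned into copies of $C$, using the first such coordinate. Hence
\[
\theta(P^m)\le|P|^m\bigl(1/h+(1-h/|P|)^m\bigr).
\]
For large $m$ the tails lose a factor of about $h/2$ or more.
\end{remark}

\subsection{Layers}

For many factors we divide each factor into layers. The $j$th layer needs about $2^j$ colours. Together with all later layers, it can be covered by a number of lines that is about its own size divided by $2^j$. The construction alternates greedy steps with a minimization that, for posets, is the one in the Greene--Kleitman theorem.

\begin{lemma}\label{lem:layers}
The vertex set of a graph with lines has a partition into sets $L_0,L_1,\dots$, with $L_0\neq\emptyset$ and all but finitely many empty, such that the following holds for every $j\ge0$. Here $R_j=L_j\cup L_{j+1}\cup\cdots$.
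\begin{itemize}
\item[\rm(a)] $L_j$ is the union of $2^{j+1}$ independent sets.
\item[\rm(b)] $\theta(R_{j+1})\le2^{-j}|L_j|$.
\item[\rm(c)] $\theta(R_j)\le3\cdot2^{-j}|L_j|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R_0$ be the whole vertex set. Given $R_j$, let $W_j$ be the union of the first $2^j$ members of a greedy sequence of $R_j$. Each of these members has size at least $\alpha(R_j\setminus W_j)$, so
\begin{equation}\label{eq:rest}
\alpha(R_j\setminus W_j)\le2^{-j}|W_j|.
\end{equation}
Among all partitions of $R_j\setminus W_j$ into two possibly empty sets $U_j$ and $R_{j+1}$, choose one that minimizes
\begin{equation}\label{eq:cost}
|U_j|+2^j\,\theta(R_{j+1}).
\end{equation}
Put $L_j=W_j\cup U_j$. As $W_j$ is nonempty whenever $R_j$ is, the process exhausts the vertices.

If $U_j$ contained a line with more than $2^j$ vertices, then moving that line to $R_{j+1}$ would decrease~\eqref{eq:cost}. By (L2), $U_j$ is therefore the union of $2^j$ independent sets. So is $W_j$, and (a) follows.

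Since $R_{j+1}\subseteq R_j\setminus W_j$, statement (b) follows from (L1) and~\eqref{eq:rest}.

For $j=0$, statement (c) holds because $\theta(R_0)\le\alpha(R_0)=|W_0|$. Let $j\ge1$. Moving $W_j$ from $R_j$ to $U_{j-1}$ does not decrease the quantity minimized at step $j-1$. Thus
\[
2^{j-1}\theta(R_j)\le|W_j|+2^{j-1}\theta(R_j\setminus W_j).
\]
By (L1) and~\eqref{eq:rest}, the right side is at most $\frac32|W_j|$. This gives (c).
\end{proof}

\subsection{Many factors}

For $m=1$, Theorem~\ref{thm:main} follows from (L1). So let $G=G_1\Box\dots\Box G_m$ with $m\ge2$. Apply Lemma~\ref{lem:layers} to every factor and denote the resulting sets in $G_i$ by $L^i_j$ and $R^i_j$. A vertex of $L^i_j$ has \emph{level} $j$.

Let $T_j$ be the set of points in which all coordinates have level at most $j$ and at least two coordinates have level exactly $j$. Put
\[
\sigma=\sum_{j\ge0}2^{-j}|T_j|.
\]
We compare both $\alpha(G)$ and $\theta(G)$ with $\sigma$.

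\begin{proposition}\label{prop:pack}
$\alpha(G)\ge\sigma/4$.
\end{proposition}

\begin{proof}
Fix $j$. By Lemma~\ref{lem:layers}(a), the vertices of level at most $j$ in each factor can be properly coloured with fewer than $2^{j+2}$ colours. Take the colours from the integers modulo $2^{j+2}$. As in Sabidussi's colouring of a Cartesian product~\cite{Sab}, give each point of $T_j$ the sum of the colours of its coordinates. Adjacent points get different sums. Hence $T_j$ contains an independent set $I_j$ with $|I_j|\ge2^{-j-2}|T_j|$.

If $j<j'$, a point of $T_{j'}$ has two coordinates of level $j'$, and a point of $T_j$ has none. Such points differ in at least two coordinates and are not adjacent. So the sets $I_j$ are disjoint and their union is independent.
\end{proof}

The covering must also deal with the points whose highest level occurs only once. The next inequality lets us charge their cost to the sets $T_j$ without losing a factor that depends on $m$.

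\begin{lemma}\label{lem:prob}
Let $X_1,\dots,X_m$ be independent random variables with values in $\{0,1\}$, and let $0\le\lambda_i\le\Pr(X_i=1)$. Put $Z_i=X_1+\dots+X_{i-1}$ and $p=\Pr(X_1+\dots+X_m\ge2)$. Then
\[
\sum_i\lambda_i\Pr(Z_i\ge1)\le4p+\frac12\sum_{h<i}\lambda_h\lambda_i.
\]
\end{lemma}

\begin{proof}
The events $\{Z_i=1,\ X_i=1\}$ partition the event that at least two variables equal $1$. Therefore
\[
\sum_i\lambda_i\Pr(Z_i=1)\le\sum_i\Pr(X_i=1)\Pr(Z_i=1)=p.
\]
It remains to bound $\sum_i\lambda_i\Pr(Z_i\ge2)$. Put $\Lambda_i=\lambda_1+\dots+\lambda_{i-1}$. The indices with $\Lambda_i<2$ form an initial segment. Since every $\lambda_i$ is at most $1$, the sum of $\lambda_i$ over this segment is less than $3$. As $\Pr(Z_i\ge2)\le p$, these indices contribute at most $3p$. Every other index contributes at most $\lambda_i\le\frac12\Lambda_i\lambda_i$.
\end{proof}

\begin{proposition}\label{prop:cover}
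$\theta(G)\le37\sigma/4$.
\end{proposition}

\begin{proof}
For a point $x$, let $i(x)$ be the first coordinate in which the highest level of $x$ is attained. Let $j(x)$ be the highest level among the other $m-1$ coordinates.

Given $i$ and $j$, consider the tuples $(x_h)_{h\ne i}$ whose highest level is exactly $j$. Let $Y_{ij}$ consist of those in which no coordinate $h<i$ has level $j$, and let $Y'_{ij}$ consist of the others. The points with $i(x)=i$ and $j(x)=j$ are precisely those of
\[
(R^i_j\times Y_{ij})\ \cup\ (R^i_{j+1}\times Y'_{ij}),
\]
where the first entry is placed in coordinate $i$. These sets partition the product. Partitioning each of them into unilines in direction $i$, we get
\begin{equation}\label{eq:split}
\theta(G)\le\sum_j\sum_i\theta(R^i_j)\,|Y_{ij}|+\sum_j\sum_i\theta(R^i_{j+1})\,|Y'_{ij}|.
\end{equation}

For fixed $j$ the sets $L^i_j\times Y_{ij}$ partition $T_j$, according to the first coordinate of level $j$. By Lemma~\ref{lem:layers}(c), the first double sum in~\eqref{eq:split} is at most $3\sigma$.

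For the second double sum fix $j$. Let $n_i\ge1$ be the number of vertices of level at most $j$ in $G_i$, and put $N=n_1\cdots n_m$. Choose one of the $N$ points with all levels at most $j$ uniformly at random. Let $X_i$ indicate that its $i$th coordinate has level $j$. These variables are independent, and in the notation of Lemma~\ref{lem:prob},
\[
\Pr(X_i=1)=\frac{|L^i_j|}{n_i},\qquad
|T_j|=Np,\qquad
|Y'_{ij}|=\frac N{n_i}\Pr(Z_i\ge1).
\]
Put $\lambda_i=2^j\theta(R^i_{j+1})/n_i$. Part (b) of Lemma~\ref{lem:layers} for $j$ and part (c) for $j+1$ give
\[
\lambda_i\le\Pr(X_i=1)\qquad\text{and}\qquad\lambda_i\le\frac32\cdot\frac{|L^i_{j+1}|}{n_i}.
\]
The set $T_{j+1}$ contains every point that has exactly two coordinates of level $j+1$ and all other levels at most $j$. Hence
\[
|T_{j+1}|\ge N\sum_{h<i}\frac{|L^h_{j+1}|}{n_h}\cdot\frac{|L^i_{j+1}|}{n_i}\ge\frac49\,N\sum_{h<i}\lambda_h\lambda_i.
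\]
Lemma~\ref{lem:prob} now yields
\[
\sum_i\theta(R^i_{j+1})\,|Y'_{ij}|
=2^{-j}N\sum_i\lambda_i\Pr(Z_i\ge1)
\le2^{-j}\Bigl(4|T_j|+\frac98|T_{j+1}|\Bigr).
\]
Summing over $j$ bounds the second double sum in~\eqref{eq:split} by $4\sigma+\frac94\sigma$. In total $\theta(G)\le(3+4+\frac94)\sigma=\frac{37}4\sigma$.
\end{proof}

Propositions~\ref{prop:pack} and~\ref{prop:cover} complete the proof of Theorem~\ref{thm:main}, and so of Theorem~\ref{thm:many}.

\begin{remark}\rm
In a poset, minimizing~\eqref{eq:cost} amounts to finding a chain partition $\mathcal C$ that minimizes $\sum_{C\in\mathcal C}\min(2^j,|C|)$. This is a minimum cost flow problem~\cite{Fra}. The numbers $|T_j|$ are easily computed from the sizes of the layers. So $\alpha$ and $\theta$ can be estimated within a factor of $37$ in time polynomial in $|P_1|+\dots+|P_m|$, although the product may be exponentially larger.
\end{remark}

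\section{A bad example}\label{sec:bad}

Let $V=\{v_1,v_2,v_3\}$, where $v_1$ is comparable to the two incomparable elements $v_2$ and $v_3$. A semiantichain in $P\times V$ consists of three antichains of $P$, the first of which is disjoint from the other two. Replacing those two by the larger one gives
\[
\alpha(P\times V)=\max\{2|A|+|B|: A,B\text{ are disjoint antichains of }P\}.
\]
This is a case of~\cite[Proposition 3.1]{BFKM}. Two devices make the maximum easier to control.

\medskip\noindent\textbf{Weights.}
Give each element $p$ a positive integer weight $w(p)$ and replace it by an antichain of $w(p)$ copies. If one copy lies in $A$, all copies can be moved to $A$. Otherwise, if one copy lies in $B$, all can be put into $B$. So the problem becomes that of maximizing the \emph{value} $2w(A)+w(B)$ in the weighted poset.

\medskip\noindent\textbf{Bars.}
Let $p$ be minimal or maximal. To \emph{attach} a new element to $p$ is to make it comparable to $p$ and to nothing else. It is placed above $p$ if $p$ is minimal, and below $p$ otherwise.

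To bar $p$ from $A$, attach an element $q$ of weight $2w(p)$. Removing $p$ from $A$ and moving $q$ into $A$ never decreases the value. The effect on the optimum is to impose $p\notin A$ and to add the constant $4w(p)$.

To bar $p$ from $B$, attach an element $q$ of weight $w(p)$ and bar $q$ from $A$. Removing $p$ from $B$ and putting $q$ into $B$ then never decreases the value. The effect is to impose $p\notin B$ and to add the constant $5w(p)$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Finding a largest independent set in a cubic graph is APX-hard~\cite{AK}. Let $\Gamma$ be a cubic graph with $n$ vertices. Orient its edges arbitrarily and let $\deg^-(u)$ denote the indegree of $u$.

We build a weighted poset. Each vertex $u$ of $\Gamma$ is a minimal element of weight $1+\deg^-(u)$, barred from $B$. For each arc from $u$ to $v$, add four elements $r,e,s,f$ of weight $2$, with the order generated by
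\[
u<r,\qquad s<e<r,\qquad s<f,\qquad v<f.
\]
Bar $r$ from $B$ and bar $s$ from $A$. Let $P$ be obtained by replacing weights with copies. It has height $3$ and $O(n)$ elements.

Fix the set $I$ of vertices of $\Gamma$ that lie in $A$. Elements added for different arcs are incomparable, so the arcs can be optimized separately. The chain $s<e<r$ has at most one element in each of $A$ and $B$, and hence contributes at most $6$. There are three cases.
\begin{itemize}
\item If $v\notin I$, the four elements contribute at most $10$. This is attained by $e,f\in A$ and $s\in B$.
\item If $v\in I$ and $u\notin I$, then $f\notin A$, so they contribute at most $8$. This is attained by $r\in A$ and $e,f\in B$.
\item If $u,v\in I$, then $f\notin A$ and $r\notin A\cup B$. A contribution of $8$ would require $e\in A$ and $s,f\in B$, which is impossible since $s<f$. So the maximum is $6$, attained by $e\in A$ and $s\in B$.
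\end{itemize}
Thus an arc contributes $10$, less $2$ if its head is in $I$, and less another $2$ if both its ends are in $I$. The vertices contribute $\sum_{u\in I}(2+2\deg^-(u))$. The bars add $18$ for each arc and $25n/2$ for the vertices. If $I$ spans $e(I)$ edges of $\Gamma$, the best value for this $I$ is therefore
\[
\tfrac{109}2\,n+2\bigl(|I|-e(I)\bigr).
\]
Deleting one end of each spanned edge turns $I$ into an independent set of size at least $|I|-e(I)$. It follows that
\[
\alpha(P\times V)=\tfrac{109}2\,n+2\alpha(\Gamma)\le220\,\alpha(\Gamma),
\]
where we used $\alpha(\Gamma)\ge n/4$. All the modifications above take polynomial time. So a semiantichain of size at least $(1-\varepsilon)\alpha(P\times V)$ yields an independent set of $\Gamma$ of size at least $(1-110\varepsilon)\alpha(\Gamma)$.
\end{proof}

\section{Further comments}\label{sec:comm}

\subsection{The dual problem of Trotter and West}

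A \emph{uniantichain} is an antichain on which all coordinates but one are constant. A \emph{semichain} is a set that meets every uniantichain at most once. Trotter and West~\cite{TrW} asked whether, in a product of two posets, a smallest uniantichain covering always has the size of a largest semichain. The answer is negative~\cite{BFKM}. Incomparability graphs are perfect, so Theorem~\ref{thm:main} applies to them and gives the following.

\begin{corollary}
If the largest semichain in a product of posets has size $t$, then the product can be covered by at most $37t$ uniantichains. For two factors, fewer than $2t$ suffice.
\end{corollary}

\subsection{Unions of $k$ semiantichains}

Since the number of factors is immaterial, we may add a chain as one more factor, following Saks~\cite{Saks}. This gives an approximate Greene--Kleitman theorem for products. Let $\alpha_k(G)$ be the largest size of a union of $k$ independent sets of $G$.

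\begin{corollary}
Let $G$ be a product of graphs with lines and let $k\ge1$. Then $G$ has a partition $\mathcal C$ into unilines with
\[
\sum_{C\in\mathcal C}\min(k,|C|)\le37\,\alpha_k(G).
\]
\end{corollary}

\begin{proof}
Let $K_k$ be the complete graph with its cliques as lines. Then $\alpha(G\Box K_k)=\alpha_k(G)$. Take a partition of $G\Box K_k$ into at most $37\alpha_k(G)$ unilines. Suppose that $a$ of them lie within a single copy of $G$, and that the remaining $b$ run in the direction of $K_k$. Some copy of $G$ contains at most $a/k$ unilines of the first kind, and at most $b$ of its points lie on none of them. Adding these points as singletons gives a partition for which the sum is at most $a+b$.
\end{proof}

If the factors are cliques or posets, the sum on the left is at least $\alpha_k(G)$ for every partition. For a single digraph the constant can be replaced by $1$, which is the theorem of Lei, Shi and Yang~\cite{LSY}. For a product of two posets it cannot, by~\cite{BFKM}.

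\subsection{Open problems}

Let $c_m$ be the supremum of $\theta/\alpha$ over all products of $m$ posets. Adding a one-element factor shows that $c_m$ is nondecreasing. We have $c_1=1$, $13/12\le c_2\le2$ and $\lim_mc_m\le37$. What is $c_2$? Does $c_m$ increase at all after $m=2$? The proof of Proposition~\ref{prop:two} uses only (L1), so the Greene--Kleitman theorem may well give a bound below $2$ for posets.

Theorems~\ref{thm:two} and~\ref{thm:hard} place the approximation threshold for the largest semiantichain in $P\times Q$ between some constant greater than $1$ and $2$, unless $\mathrm{P}=\mathrm{NP}$. Its exact value is open as well.

\end{document}
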